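\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\title[Embedding quasiconformal trees]{A short proof that quasiconformal trees embed in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David, Eriksson-Bique, and Vellis proved that every doubling metric tree of bounded turning has a bi-Lipschitz embedding into a Euclidean space, with dimension and distortion controlled by the doubling and bounded turning constants. We give a short, self-contained proof. Each coordinate of the embedding is a limit of signed sums of diameters of arcs, with the signs chosen greedily. The embedding theorem for quasiarcs, on which the original proof depends, is not used and comes out as a special case.
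\end{abstract}

\maketitle

\section{Introduction}

By a \emph{(metric) tree} we mean a compact, connected metric space in which any two distinct points are joined by exactly one arc. A metric space is \emph{$D$-doubling} if no more than $D$ balls of radius $r/2$ are needed to cover any ball of radius $r$. It is \emph{$C$-bounded turning} if any two points $x,y$ lie in a continuum of diameter at most $Cd(x,y)$.

\begin{definition}
A metric tree is \emph{quasiconformal} if it is $D$-doubling and $C$-bounded turning for some $D$ and $C$.
\end{definition}

Background on these spaces can be found in \cite{BM,DV}. The purpose of this paper is to give a simpler proof of the following theorem of David, Eriksson-Bique, and Vellis \cite{DEBV}.

\begin{theorem}\label{thm:main}
Every $D$-doubling, $C$-bounded turning metric tree has a bi-Lipschitz embedding into $\RR^k$, where $k$ and the distortion depend only on $D$ and $C$.
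\end{theorem}

The geodesic case is due to Gupta, Krauthgamer, and Lee \cite{GKL}; see also \cite{GT,LNP}. The case of quasiarcs, that is, quasiconformal trees without branching, is due to David and Vellis \cite{DV}, who extended a result of Herron and Meyer \cite{HM} using methods of Romney and Vellis \cite{RV}.

The proof in \cite{DEBV}, which is the only earlier proof of Theorem \ref{thm:main} that we know of, is built on the quasiarc case. After a reduction to trees with finitely many leaves, the tree is split into pieces, each a union of boundedly many quasiarcs. The pieces are embedded by the theorem of David and Vellis together with a gluing theorem of Lang and Plaut \cite{LP}, and these embeddings are then assembled along a coloring of the pieces.

Our proof uses no earlier embedding or gluing theorem and applies directly to trees with infinitely many leaves. At scale $2^{-n}$ we approximate the tree by a finite rooted tree with short edges, and we color the edges so that nearby diverging branches have different colors. To each point we assign a signed sum of the diameters of the edges of one color that lie between it and the root. Such a function separates two points at distance about $2^{-n}$, provided that the color is suitable and the sign does not change between them.

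The main point is that the signs can be chosen to keep this function uniformly close to the one built at a coarser scale (Lemma \ref{lem:signs}). Along each edge the new function changes at least as much as the old one. Hence the sign $+$ can only raise the difference of the two, and the sign $-$ can only lower it. We always pick the sign that moves the difference towards zero. The coordinates of the embedding are the limits of these functions.

Several ingredients are borrowed. Hulls of nested nets, and the greedy coloring of new branches against older ones, come from \cite{DEBV}, where the nets are taken in the set of leaves. They are related to the path partitions of Matou\v{s}ek \cite{Matousek}. Sorting scales into residue classes goes back to Assouad \cite{Assouad}. Choosing signs greedily to bound partial sums is a classical device. The closest relatives of our functions that we know of are the folding maps with which Freeman \cite{Freeman} constructed Lipschitz light maps on bounded turning arcs; see \cite{FG} for the extension of that result to quasiconformal trees.

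The constants we obtain are explicit, and for $C=1$ the dimension and distortion are at most a fixed power of $D$. We have not tried to optimize them. In particular, we do not recover the sharp dimension for quasiarcs found in \cite{DV}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation and normalizes the metric. In Section \ref{sec:edges} we define the edges and color them. In Section \ref{sec:embedding} we choose the signs and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric spaces and mappings}
A map $F\colon X\to\RR^k$ is \emph{bi-Lipschitz with distortion at most $\beta/\alpha$} if $\alpha,\beta>0$ and
\[ \alpha\, d(x,y)\le |F(x)-F(y)|\le \beta\, d(x,y)\qquad (x,y\in X). \]
An \emph{$r$-net} in $X$ is a set $N$ whose distinct points are at distance at least $r$ from one another, and such that every point of $X$ is at distance less than $r$ from a point of $N$. Any set with the first property can be enlarged to an $r$-net. We set $\diam\emptyset=0$.

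\subsection{Trees}
Let $T$ be a $C$-bounded turning tree. We write $[x,y]$ for the arc from $x$ to $y$, with $[x,x]=\{x\}$, and we put $(x,y]=[x,y]\setminus\{x\}$. Bounded turning makes $T$ locally connected, and in a locally connected tree every continuum containing $x$ and $y$ contains $[x,y]$; see \cite[Chapter X]{Nadler}. Thus $\diam[x,y]\le Cd(x,y)$.

As in \cite[Lemma 2.5]{BM}, consider $d'(x,y)=\diam[x,y]$. This is a metric because $[x,z]\subseteq[x,y]\cup[y,z]$. It satisfies $d\le d'\le Cd$, so it is doubling with a constant controlled by $C$ and the doubling constant of $d$. Also, $d'(s,t)\le d'(x,y)$ for $s,t\in[x,y]$. Replacing $d$ by a multiple of $d'$, we assume from now on that $T$ is $D$-doubling for an integer $D\ge2$, that $\diam T<1$, and that
\begin{equation}\label{eq:bt}
d(s,t)\le d(x,y)\qquad\text{whenever } s,t\in[x,y].
\end{equation}

Fix a root $o\in T$. Write $x\preceq y$ if $x\in[o,y]$, and $x\prec y$ if in addition $x\neq y$. Two points are \emph{comparable} if one of them precedes the other in this order. The point $x\wedge y$ is defined by $[o,x]\cap[o,y]=[o,x\wedge y]$. If $b=x\wedge y$, then $[x,y]=[b,x]\cup[b,y]$, and no point of $(b,x]$ is comparable to a point of $(b,y]$.

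\section{Subdividing the tree}\label{sec:edges}

Put $M=D^{14}$ and $r_n=2^{-n}$ for $n\in\ZZ$. Choose $r_n$-nets $N_n$ in $T$ with $N_n\subseteq N_{n+1}$ and $N_n=\{o\}$ for $n\le0$. They are finite, since $T$ is compact. Define
\[ T_n=\bigcup_{p\in N_n}[o,p],\qquad V_n=\{p\wedge q: p,q\in N_n\}. \]
Both sets increase with $n$, and $N_n\subseteq V_n\subseteq T_n$. The set $V_n$ is closed under $\wedge$, because $(p\wedge q)\wedge(p'\wedge q')$ is the first of the points $p\wedge q$, $p\wedge p'$, $p\wedge q'$ along $[o,p]$.

An \emph{$n$-edge} is a set $(u,v]$, where $u\prec v$ are points of $V_n$ with no point of $V_n$ strictly between them. It is determined by $v$. The $n$-edges cover $T_n\setminus\{o\}$. They are also disjoint: if $(u,v]$ and $(u',v']$ share a point, then $v\wedge v'$ is a point of $V_n$ lying in both, so $v=v\wedge v'=v'$.

\begin{lemma}\label{lem:edges}
For each $n\in\ZZ$ the following hold.
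\begin{enumerate}[(i)]
\item If $m\le n$, each $n$-edge is contained in an $m$-edge or is disjoint from $T_m$.
\item Each $n$-edge has diameter less than $2r_n$.
\item A closed ball of radius $20r_n$ meets at most $M$ of the $n$-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that the $n$-edge $(u,v]$ meets $[o,p]$ for some $p\in N_m$. Then $p\wedge v\in V_n\cap(u,v]$, so $v=p\wedge v\in T_m$. Let $(u',v']$ be the $m$-edge containing $v$. Since $u'\in V_n$ and $u'\prec v$, we have $u'\preceq u$, and so $(u,v]\subseteq(u',v']$.

For the other two parts, write $r=r_n$ and observe the following.
\begin{equation}\label{eq:near}
\begin{gathered}
\text{If $u\prec v$ and $d(u,v)\ge r$, then some $p\in N_n$ satisfies}\\
d(u,p)<2r\quad\text{and}\quad u\prec p\wedge v.
\end{gathered}
\end{equation}
Indeed, take $t\in[u,v]$ with $d(u,t)=r$, and $p\in N_n$ with $d(t,p)<r$. By \eqref{eq:bt}, $u$ is not on $[p,t]$, which contains $[p\wedge t,t]$. Hence $u\prec p\wedge t\preceq p\wedge v$.

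For (ii), let $(u,v]$ be an $n$-edge. Its diameter is $d(u,v)$, which we may assume is at least $r$. With $p$ as in \eqref{eq:near}, the point $p\wedge v$ lies in $V_n\cap(u,v]$ and so equals $v$. Thus $v\in[u,p]$ and $d(u,v)\le d(u,p)<2r$.

For (iii), write a point $v\in V_n$ as $p\wedge q$ with $p,q\in N_n$. If $d(v,p)\ge r$, then \eqref{eq:near} gives $p'\in N_n$ with $d(v,p')<2r$ and $v\prec p'\wedge p$. The arcs $[o,p']$ and $[o,p]$ agree past $v$, so $p'\wedge q=v$. Treating $q$ in the same way, we may assume that $p$ and $q$ are both within $2r$ of $v$.

If now $(u,v]$ meets the closed ball of radius $20r$ about $z$, then by (ii) the points $p$ and $q$ are within $24r$ of $z$. The ball of radius $32r$ about $z$ is covered by $D^7$ balls of radius $r/4$, each containing at most one point of $N_n$. This leaves at most $D^{14}$ possibilities for $v$.
\end{proof}

\begin{lemma}\label{lem:coloring}
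There is a coloring $\chi\colon\bigcup_n T_n\setminus\{o\}\to\{1,\dots,M\}$ such that, for every $n$, the function $\chi$ is constant on each $n$-edge, and
\[ \chi(s)\ne\chi(t)\quad\text{if $s,t\in T_n$ are not comparable and } d(s,t)\le16r_n. \]
\end{lemma}

\begin{proof}
For $n\le0$ there is nothing to color. Suppose that $T_{n-1}\setminus\{o\}$ has been colored. By Lemma \ref{lem:edges}(i), each $n$-edge either has a color already or is disjoint from $T_{n-1}$. Call the latter edges \emph{new}, and color them one at a time. Give each new edge $e$ a color not yet used on any $n$-edge at distance at most $16r_n$ from $e$. By Lemma \ref{lem:edges}(ii) and (iii), there are at most $M$ such $n$-edges, counting $e$ itself, so a color is available.

Let $s,t$ be as in the statement. If both lie in $T_{n-1}$, then $\chi(s)\neq\chi(t)$ by induction. Otherwise they lie in two different $n$-edges, at least one of them new, and the edge colored later avoided the color of the other.
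\end{proof}

\section{The embedding and the proof of Theorem \ref{thm:main}}\label{sec:embedding}

For an edge $e$ and a point $x\in T$, let
\[ \varphi_e(x)=\diam\bigl(e\cap[o,x]\bigr). \]
If $x\preceq y$, then $e\cap[o,y]$ is the union of $e\cap[o,x]$ and $e\cap(x,y]$. When both sets are non-empty, their closures meet at $x$. Therefore
\begin{equation}\label{eq:phi}
0\le\varphi_e(y)-\varphi_e(x)\le\diam\bigl(e\cap(x,y]\bigr)\le d(x,y)\qquad(x\preceq y),
\end{equation}
and the middle inequality is an equality if $e$ misses $[o,x]$.

Given a color $c$, an \emph{$(n,c)$-zigzag} is a function $f\colon T\to\RR$ of the form
\[ f=\sum_{e}\sigma(e)\,\varphi_e,\qquad \sigma(e)\in\{-1,1\}, \]
where $e$ runs over the $n$-edges of color $c$. Every $(n,c)$-zigzag satisfies
\begin{equation}\label{eq:local}
|f(x)-f(y)|\le Md(x,y)\qquad\text{whenever } d(x,y)\le r_n.
\end{equation}
To see this, compare both $x$ and $y$ with $x\wedge y$ in \eqref{eq:phi}. This shows that $|\varphi_e(x)-\varphi_e(y)|$ is at most $d(x,y)$, and is zero unless $e$ meets $[x,y]$. At most $M$ of the $n$-edges meet $[x,y]$, by Lemma \ref{lem:edges}(iii).

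We will allow the sign to change only once in every $M$ edges. The \emph{depth} of $u\in V_n$ is the number of $n$-edges contained in $(o,u]$. For $j\in\{0,\dots,M-1\}$, the \emph{$j$-anchor} of an $n$-edge $(u,v]$ is the last point of $V_n$ on $[o,u]$ whose depth is congruent to $j$ modulo $M$, or $o$ if there is no such point.

\begin{lemma}\label{lem:signs}
Fix $c$ and $j$, let $m<n$, and let $g$ be an $(m,c)$-zigzag. Then there is an $(n,c)$-zigzag $f$, in which edges with the same $j$-anchor have the same sign, such that $|f-g|\le4Mr_n$ on $T$.
\end{lemma}

\begin{proof}
For each $n$-edge $e$, with $j$-anchor $a$, set
\[ \sigma(e)=1\ \text{ if } f(a)\le g(a),\qquad \sigma(e)=-1\ \text{ if } f(a)>g(a). \]
This defines the signs by recursion on depth, since $f(a)$ involves only the edges contained in $(o,a]$. Signs are assigned to edges of all colors, although only those of color $c$ enter $f$. Let $h=f-g$.

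We first claim that for every $n$-edge $e=(u,v]$ and every $t\in e$,
\begin{equation}\label{eq:step}
0\le\sigma(e)\bigl(h(t)-h(u)\bigr)\le4r_n.
\end{equation}
If $e$ does not have color $c$, then no edge of color $c$ meets $(u,t]$, and $h(t)=h(u)$ by \eqref{eq:phi}. If $e$ has color $c$, then $\sigma(e)(f(t)-f(u))=d(u,t)$. On the other hand, at most one $m$-edge meets $(u,t]$ by Lemma \ref{lem:edges}(i), so $|g(t)-g(u)|\le d(u,t)$. Since $d(u,t)<2r_n$, the claim follows.

Next we show by induction on depth that $|h|\le4Mr_n$ on $T_n$, starting from $h(o)=0$. Let $t$ lie in an $n$-edge with $j$-anchor $a$ and sign $\sigma$. At most $M$ of the $n$-edges meet $(a,t]$, and they all have $j$-anchor $a$ and sign $\sigma$. Adding \eqref{eq:step} along them gives
\[ 0\le\sigma h(t)-\sigma h(a)\le4Mr_n. \]
By the inductive hypothesis and the choice of sign, $-4Mr_n\le\sigma h(a)\le0$. Hence $|h(t)|\le4Mr_n$.

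Finally, for any $x\in T$, let $x'$ be the last point of $T_n$ on $[o,x]$. No $n$-edge or $m$-edge meets $(x',x]$, so $h(x)=h(x')$.
\end{proof}

We can now define the embedding. Let $P$ be the least integer with $2^P\ge32M^2$. For each color $c$ and each $j\in\{0,\dots,M-1\}$, define $(n,c)$-zigzags $f_n^{c,j}$ as follows. For $n\le0$ there are no $n$-edges, and $f_n^{c,j}=0$. For $n\ge1$, obtain $f_n^{c,j}$ by applying Lemma \ref{lem:signs} to $g=f_{n-P}^{c,j}$. For each $i\in\{0,\dots,P-1\}$, the limit
\[ F^{c,j,i}=\lim_{\nu\to\infty}f^{c,j}_{i+\nu P} \]
exists, and summing a geometric series gives
\begin{equation}\label{eq:tail}
|F^{c,j,i}-f_n^{c,j}|\le8Mr_{n+P}\quad\text{on $T$, whenever } n\equiv i \pmod P.
\end{equation}
Let $k=M^2P$, and let $F\colon T\to\RR^k$ be the map with coordinates $F^{c,j,i}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the normalization in Section \ref{sec:prelim}, it suffices to show that for distinct $x,y\in T$,
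\begin{equation}\label{eq:goal}
\frac{d(x,y)}{32M}\le\max_{c,j,i}\bigl|F^{c,j,i}(x)-F^{c,j,i}(y)\bigr|\le17M\,d(x,y).
\end{equation}
The Euclidean distortion of $F$ is then at most $544M^2\sqrt{k}$, and both this number and $k$ depend only on $D$.

For the upper bound, fix $c,j,i$ and choose $n\equiv i\pmod P$ such that $r_{n+P}<d(x,y)\le r_n$. By \eqref{eq:local} and \eqref{eq:tail},
\[ \bigl|F^{c,j,i}(x)-F^{c,j,i}(y)\bigr|\le Md(x,y)+16Mr_{n+P}\le17M\,d(x,y). \]

For the lower bound, let $b=x\wedge y$ and assume by symmetry that $d(b,x)\le d(b,y)$. Choose $n$ so that $r=r_n$ satisfies $4r\le d(b,y)<8r$. Then $d(x,y)<16r$. Let $y'$ be the last point of $T_n$ on $[o,y]$. If $p\in N_n$ and $d(p,y)<r$, then $y'\in[p\wedge y,y]\subseteq[p,y]$, so $d(y',y)<r$. Consequently $b\prec y'$ and $d(b,y')>3r$.

Let $e_1,\dots,e_\ell$ be the $n$-edges that meet $(b,y]$, in order starting from $b$. By Lemma \ref{lem:edges}(iii), $\ell\le M$. The sets $e_s\cap(b,y]$ divide $(b,y']$ into consecutive arcs, so their diameters add up to more than $3r$. The first has diameter less than $2r$. Hence some $e\in\{e_2,\dots,e_\ell\}$ has $\diam(e\cap(b,y])>r/M$. This edge misses $[o,b]$, so the equality case of \eqref{eq:phi} gives
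\begin{equation}\label{eq:big}
\varphi_e(y)-\varphi_e(b)>r/M.
\end{equation}

Let $c$ be the color of $e$. Write $e_1=(u,v]$, and let $j$ be the depth of $u$ modulo $M$. Put $f=f_n^{c,j}$. Since $\ell\le M$, the edges $e_1,\dots,e_\ell$ all have $j$-anchor $u$, so those of color $c$ have a common sign in $f$. By \eqref{eq:phi} and \eqref{eq:big},
\[ |f(y)-f(b)|=\sum_{s\,:\,\chi(e_s)=c}\bigl(\varphi_{e_s}(y)-\varphi_{e_s}(b)\bigr)>\frac rM. \]
A point of $T_n\cap(b,x]$ and a point of $e\cap(b,y]$ are not comparable, and by \eqref{eq:bt} they are within $16r$ of each other. By Lemma \ref{lem:coloring}, then, no $n$-edge of color $c$ meets $(b,x]$, and so $f(x)=f(b)$. Taking $i\equiv n\pmod P$ and using \eqref{eq:tail}, we conclude that
\[ \bigl|F^{c,j,i}(x)-F^{c,j,i}(y)\bigr|\ge\frac rM-16M2^{-P}r\ge\frac r{2M}\ge\frac{d(x,y)}{32M}. \]
This proves \eqref{eq:goal}.
\end{proof}

\end{document}
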